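\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\ba}{{\bm\alpha}}
\newcommand{\bb}{{\bm\beta}}
\newcommand{\bc}{{\bm c}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bz}{{\bm z}}
\newcommand{\bw}{{\bm w}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[One finger move decomposes every domain]{One finger move decomposes every domain in Heegaard Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single finger move, with no stabilization, turns all domains of a Heegaard diagram with at least two $\alpha$-curves into compositions of bigons, rectangles and their negatives. The least number of rectangles needed for a domain is the geometric intersection number of its Whitney disks with the diagonal.
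\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer homology of Ozsv\'ath and Szab\'o \cite{OS} counts holomorphic Whitney disks in a symmetric product of a surface. Much of the topology of such a disk can be read from its shadow, a $2$-chain on the surface. Rasmussen \cite{Ras} related the Maslov index of a disk to its intersection number with the diagonal. Lipshitz \cite{Lip,LipErr} expressed the index in terms of the shadow, and Sarkar \cite{Sar} extended the formula to polygons. The case of two curves on a surface was treated combinatorially by de Silva, Robbin and Salamon \cite{dSRS}.

Krutowski \cite[Theorem 3.1]{Kr} proved that for each domain there is a sequence of finger moves and empty stabilizations, depending on the domain, after which it becomes a composition of bigons, rectangles and their negatives. He deduced an axiomatic characterization of the index and a new proof of Lipshitz's formula. In this paper we remove the stabilizations, replace the sequence by one move that serves all domains, and determine how many rectangles are needed.

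\smallskip
Let $\cH=(\Sigma,\ba,\bb)$ be a Heegaard diagram with $g$ curves in each family, and let $\cD(\bx,\by)$ be the set of domains from $\bx$ to $\by$. As in \cite{Kr}, \emph{bigons} and \emph{rectangles} are domains that are embedded disks with two or four convex corners and contain no other coordinates of their generators. A \emph{piece} is a bigon, a rectangle, or the negative of one. A \emph{decomposition} of a domain is an expression of it as a composition of pieces. It has \emph{type} $(p,q)$ if it uses $p$ rectangles and $q$ negative rectangles.

A Whitney disk transverse to the fat diagonal $\Delta\subset\Sym^g(\Sigma)$ has \emph{type} $(p,q)$ if it meets $\Delta$ in $p$ positive and $q$ negative points. For a shadow $D$, let $\rho(D)$ be the least value of $p+q$ over all such disks with shadow $D$. Finally, write
\[
\widetilde\mu(D)=n_\bx(D)+n_\by(D)+e(D),\qquad \iota(D)=n_\bx(D)+n_\by(D)-e(D),
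\]
where $n_\bx,n_\by$ are the point measures and $e$ is the Euler measure. Our results are the following.

\begin{thm}\label{one}
If $g\ge2$, there is an embedded arc $\tau\subset\Sigma$ such that, after the finger move on $\ba$ along $\tau$, the image of every domain of $\cH$ has a decomposition. If $g=1$, the same holds for all shadows of Whitney disks, and no other domain has a decomposition after any sequence of finger moves.
\end{thm}

\begin{thm}\label{optimal}
\leavevmode
\begin{enumerate}
\item After any sequence of finger moves, a decomposition of type $(p,q)$ of the image of a shadow $D$ has $p+q\ge\rho(D)$.
\item The arc in Theorem~\ref{one} can be chosen so that this bound is attained for any prescribed finite set of shadows.
\item If every periodic domain is a multiple of $[\Sigma]$, the arc can be chosen so that the bound is attained for all shadows at once.
\item If $D$ is the shadow of a disk that is holomorphic for the complex structure induced from $\Sigma$, then $\rho(D)=\iota(D)$, and a decomposition attaining the bound has no negative rectangles.
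\end{enumerate}
\end{thm}

The hypothesis of (3) holds for genus $g$ diagrams of rational homology spheres. We do not know whether it can be dropped. Note also that these theorems concern the domains of $\cH$, not those between generators created by the move.

\begin{thm}\label{unique}
Suppose that $\cH$ is not a torus with $g=1$. Let $\overline\mu$ assign an element of an abelian group to each domain of $\cH$ and of the diagrams obtained from $\cH$ by one finger move. Suppose that $\overline\mu$ is additive, is preserved by these moves, and takes a constant value $\mu_B$ on bigons and a constant value $\mu_R$ on rectangles. Then, for every domain $D$ of $\cH$,
\[
\overline\mu(D)=2e(D)\,\mu_B+\iota(D)\,\mu_R .
\]
In particular, $\overline\mu=\widetilde\mu$ on $\cH$ if $\mu_B=\mu_R=1\in\Z$.
\end{thm}

Thus invariance under stabilization can be dropped from the axioms of \cite[Theorem 1.1]{Kr}, except in the excluded case. The exception is necessary. On a torus with $g=1$ there are no rectangles and $\iota([\Sigma])=2$, so $\widetilde\mu+\iota$ is a second solution. The number of moves in Theorem~\ref{one} is also optimal: the standard genus two diagram of $S^3$ has the domain $[\Sigma]$ but no pieces.

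The main difficulty is that a finger move can turn an embedded bigon into an immersed one, so pieces cannot simply be created one after another. We leave the diagram fixed and construct the path of the finger instead, first with double points and then without them. Finger moves come from Sarkar and Wang \cite{SW}. Running a finger along a curve to split off bigons is an idea used in \cite{Sar} and \cite{Kr}. Reading a product of half twists from a generic disk is classical braid monodromy, as in Rudolph \cite{Rud}, and removing a double point by pushing it off the end of an arc is a standard device. We use neither Lipshitz's formula nor the decomposition theorem of \cite{Kr}.

\section{Notations and preliminary results}

\subsection{Heegaard Floer preliminaries}

The surface $\Sigma$ is closed, connected and oriented, of genus $g(\Sigma)\le g$. Each of $\ba$ and $\bb$ consists of $g$ disjoint simple closed curves spanning a half-dimensional subspace of $H_1(\Sigma)$, and the two families are transverse. Generators are points of $T_\ba\cap T_\bb\subset\Sym^g(\Sigma)$. A \emph{domain} from $\bx$ to $\by$ is an integral combination of regions whose boundary is $a-b$, where $a$ and $b$ are paths from $\bx$ to $\by$ in $T_\ba$ and $T_\bb$. It is determined by its boundary and one coefficient. Composition is addition of chains, and elements of $\cD(\bx,\bx)$ are called \emph{periodic}.

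The point measure $n_\bx$ is the sum, over the coordinates of $\bx$, of the average of the four adjacent coefficients. The Euler measure is linear and equals $\chi-k/4$ on a region with $k$ corners. Both $\widetilde\mu$ and $\iota$ are additive under composition and invariant under finger moves \cite[Theorems 3.3 and 3.4]{Sar}, and hence so is $e$. The pair $(2e,\iota)$ equals $(1,0)$ on a bigon and $(0,1)$ on a rectangle.

For us a \emph{Whitney disk} is a map $u\colon D^2\to\Sym^g(\Sigma)$ with oriented boundary $ab^{-1}$, where $a,b$ are as above. Its \emph{shadow} $D(u)$ has boundary $a-b$, and its coefficient at $z$ is the intersection number of $u$ with $V_z=\{z\}\times\Sym^{g-1}(\Sigma)$.

Fix a nonempty finite set $\bz$ of \emph{base points} off the curves. We call $u$ \emph{generic} if it meets $\Delta\cup\bigcup_{z\in\bz}V_z$ transversally, at smooth points of this union. A disk transverse to $\Delta$ can be made generic without changing its type. A small loop around an intersection point is a \emph{meridian}. Along a meridian of $\Delta$ two points make a half twist, and along a meridian of $V_z$ one point circles $z$. Positive intersections correspond to counterclockwise motion. We write $\Conf(S)$ for the space of unordered $g$-tuples of distinct points of a surface $S$.

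\begin{lemma}\label{sphere}
Let $g\ge2$ and $\nu=2(g+g(\Sigma)-1)$.
\begin{enumerate}
\item Every domain is a shadow, and $[\Sigma]\in\cD(\bx,\bx)$ is the shadow of a disk of type $(\nu,0)$.
\item If $D$ is the shadow of a disk of type $(p,q)$ with $q>0$, then $D+[\Sigma]$ is the shadow of a disk of type $(p+\nu-1,q-1)$. The same holds for $D-[\Sigma]$ with the roles of $p$ and $q$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibers of a simple branched covering $\Sigma\to S^2$ of degree $g$ form a sphere in $\Sym^g(\Sigma)$. Its shadow is $[\Sigma]$, and it meets $\Delta$ positively once for each of the $\nu$ branch points. Joining it to a disk by a path in $\Conf(\Sigma)$ adds $[\Sigma]$ to the shadow and $(\nu,0)$ to the type. For any domain $D$ the loop $ab^{-1}$ is trivial in $\pi_1(\Sym^g(\Sigma))\cong H_1(\Sigma)$. It therefore bounds a disk, whose shadow differs from $D$ by a multiple of $[\Sigma]$. This proves (1).

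For (2), remove small neighborhoods of a negative intersection point of the disk and of a positive one of the sphere. Join the two new boundary circles by a tube around a path in the smooth part of $\Delta$, which is connected. For $D-[\Sigma]$, reverse the orientation of the sphere.
\end{proof}

\subsection{Finger moves}\label{finger}

Let $\tau$ be an oriented embedded arc, transverse to the curves, missing $\ba\cap\bb$, and with endpoints off the curves. Choose a thin neighborhood $N$ of $\tau$ with coordinates $(\xi,r)\in\R\times(-2,2)$, in which $\tau$ runs along the $\xi$-axis and the curves are vertical segments with $0<\xi<L$. We name the $\ba$-segments $s$ and the $\bb$-segments $t$ by their $\xi$-coordinates. Let $\kappa$ be a smooth even function with $\kappa(0)>L$, with $\kappa'<0$ on $(0,1)$, and with $\kappa=0$ on $[1,2)$. Let $\phi$ be the shear $(\xi,r)\mapsto(\xi+\kappa(r),r)$, cut off for large $|\xi|$.

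The \emph{finger move on $\ba$ along $\tau$} replaces $\ba$ by $\phi(\ba)$. The segment $s$ becomes the graph $\xi=s+\kappa(r)$, and sweeps out the set
\[
F(s)=\{(\xi,r): s\le\xi\le s+\kappa(r),\ |r|\le1\}.
\]
This graph meets the segment $t$ exactly when $s<t$. It does so in two points $v^\pm(s,t)$, where $\kappa(r)=t-s$ and $\pm r>0$. Applying $\phi^{-1}$ gives a second picture of the same diagram, in which $\ba$ is unmoved and the segment $t$ becomes the graph $\xi=t-\kappa(r)$. The \emph{image} of a domain with boundary $a-b$ is the domain with boundary $\phi(a)-b$ and the same coefficients outside $N$. Finger moves on $\bb$ are defined in the same way.

\begin{lemma}\label{converse}
If, after a sequence of finger moves, the image of $D$ has a decomposition of type $(p,q)$, then $D$ is the shadow of a disk of type $(p,q)$.
\end{lemma}

\begin{proof}
A bigon, together with the resting coordinates, gives a disk missing $\Delta$. Identify a rectangle with a square centered at $0\in\mathbb C$. The pairs $\{\zeta,-\zeta\}$, together with the resting coordinates, form a disk meeting $\Delta$ once, positively. Concatenating these disks and their reverses gives a disk of type $(p,q)$ in the new diagram. While the finger moves are undone, the two tori stay off $\Delta$ and $\bx,\by$ stay fixed. Attaching the tracks of the two boundary paths gives the required disk.
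\end{proof}

\subsection{Guides}\label{guides}

It is convenient to stretch each point of $\ba\cap\bb$ into an arc. Near such a point choose coordinates in which $\bb$ is the horizontal axis and $\ba$ is the graph of $f+\eta h$. Here $f$ is negative to the left of $[0,1]$, zero on $[0,1]$ and positive to the right, and $h$ is the identity function times a cutoff equal to $1$ on $[0,1]$. All $\eta>0$ give the same diagram up to an isotopy of $\Sigma$. For $\eta=0$ the two curves share the arc $[0,1]$, which we call a \emph{seam}. For small $\eta>0$ the seam opens into a thin \emph{wedge}, with $\ba$ on top and the intersection point as its vertex.

We work with $\eta=0$ until Claim~\ref{realize}. A \emph{copy} of a generator is a choice of an interior point on each of its seams. Paths between copies are compared with paths between generators by sliding along the seams.

A \emph{system} is a collection of $g$ oriented piecewise smooth paths in $\Sigma\setminus\bz$. It is \emph{embedded} if the paths are disjoint embedded arcs. An embedded system, traversed simultaneously, is a path in $\Conf(\Sigma\setminus\bz)$. Paths \emph{in general position} meet the curves transversally, in finitely many points, and avoid the endpoints of the seams.

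\begin{defn}
Let $\bc$ be $\ba$ or $\bb$. Put a marker on each path of a system, so that the markers lie on $g$ distinct curves of $\bc$. A \emph{$\bc$-step} advances one or two markers to a new position of this kind, subject to three conditions.
\begin{itemize}
\item The traversed subarcs, alternating with arcs of $\bc$, bound an embedded disk with convex corners at the old and new marker positions.
\item The traversed subarcs all follow the boundary orientation of the disk (a \emph{positive} step) or all oppose it (a \emph{negative} step).
\item The resting markers lie outside the disk.
\end{itemize}
We speak of a \emph{bigon step} or a \emph{rectangle step}, according to the number of markers moved. The \emph{frame} of a step is the union of its sides on $\bc$ and its resting markers. A \emph{$\bc$-chain} is a sequence of $\bc$-steps taking the markers from the initial points of the system to its terminal points. Its \emph{trace} is the path in $T_\bc$ formed by the sides on $\bc$.
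\end{defn}

An embedded system with chains can be made smooth and transverse to the curves. Indeed, if a path arrives at a marker position and leaves on the same side of $\bc$, push it slightly across, which inserts a small bigon step. Then round the corners. After this the chains persist under $C^1$-small perturbations of the system and of the curves.

\begin{defn}
Let $u$ be a generic disk from $\bx$ to $\by$, of type $(p,q)$, with boundary $ab^{-1}$. A \emph{guide} for $u$ is an embedded system from a copy of $\bx$ to a copy of $\by$, with two chains.
\begin{enumerate}
\item The first is an $\ba$-chain with trace homotopic to $a$ in $T_\ba$. It consists of bigon steps containing no base points.
\item The second is a $\bb$-chain with trace homotopic to $b$ in $T_\bb$. It has $p$ positive and $q$ negative rectangle steps. For each $z\in\bz$ and each sign, the number of its steps of that sign containing $z$ equals the number of intersections of that sign between $u$ and $V_z$.
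\end{enumerate}
\end{defn}

\subsection{Removing double points}

Let $\Gamma$ be a finite union of disjoint oriented embedded arcs in $\Sigma\setminus\bz$. A \emph{draft over $\Gamma$} is a system cut into consecutive embedded systems, called \emph{blocks}, with $\Gamma$ regarded as an additional, last block. We require that, apart from the junctions of consecutive blocks, different blocks meet only in finitely many transverse double points, interior to both arcs.

Each double point has an \emph{earlier} and a \emph{later} branch, according to the order of the blocks. Its \emph{future} is the union of the rest of the later arc, from the double point on, and all blocks after the block of that arc. A step is \emph{safe} if its frame is disjoint from the future of every double point whose earlier branch is traversed during the step.

\begin{lemma}\label{embed}
Suppose that a draft over $\Gamma$ carries some chains, all of whose steps are safe. Then it can be changed into an embedded system disjoint from $\Gamma$, so that every step keeps its frame, its sign, and the base points it contains.

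The change is a homotopy of paths in $\Conf(\Sigma\setminus\bz)$ which is constant near their ends and does not cross the initial points of the system. If $\Gamma$ is empty, the last block is unchanged.
\end{lemma}

\begin{proof}
We use induction on the number of double points. Among those whose later branch is in the latest possible block, choose one, $d$, that is last on its later arc. Let $\ell$ be the rest of the later path, from $d$ to its terminal point. It lies in the future of $d$ and contains no other double point. Push the earlier branch at $d$ along $\ell$ and over its end, inside a thin neighborhood of $\ell$. This removes $d$ and creates no double points.

Consider a step that traverses the earlier branch at $d$. By safety, $\ell$ misses its frame. Hence $\ell$ cannot run along a subarc traversed in this step, since it would then contain the terminal point of that subarc. So $\ell$ meets the boundary of the disk of the step only at $d$. The push is therefore realized on this disk by an ambient isotopy fixing the frame and the base points. The other steps are not affected.

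Suppose that the future of a remaining double point contains the new finger. Then it contains all blocks after the block of the finger, so it already contained $\ell$. The finger is arbitrarily close to $\ell$, so all steps remain safe. Finally, $\ell$ misses the initial points of the system and the other arcs in the block being moved. This gives the remaining assertions.
\end{proof}

A block that runs along $\bc$ can be made safe by choosing it after the blocks that follow it.

\begin{lemma}\label{zipper}
Let $J$ consist of $g$ oriented arcs on distinct curves of $\bc$. Suppose we are given a draft in general position that begins at the terminal points of $J$. Assume that it has no double points on $J$ and does not otherwise meet the endpoints of $J$. Then we can prepend a block, arbitrarily $C^1$-close to $J$ and with the same endpoints, that carries a $\bc$-chain of safe bigon steps with trace $J$. We may prescribe the sides on which it leaves $\bc$, and a finite set of interior points of $J$ that it avoids.
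\end{lemma}

We call such a block a \emph{zipper} along $J$.

\begin{proof}
Over each arc of $J$ take the graph of $\epsilon f_0$, where $f_0$ has simple zeros, including the two endpoints. The intervals between consecutive zeros give bigon steps, which we perform on one arc at a time.

Choose $f_0$ so that each interior point $w$ of $J$ lying on a later block has such an interval to itself. Over that interval, put the graph on the side opposite to the one from which the later path arrives at $w$. (If the later path starts at $w$, either side will do.) Additional zeros give the remaining freedom. For small $\epsilon$, every double point on the graph lies over one of these intervals and comes just after $w$ on the later path. Its future therefore misses the interval and the resting markers.
\end{proof}

\section{Main theorem}

\begin{thm}\label{main}
Let $u_1,\dots,u_n$ be generic Whitney disks in $\cH$. There is an embedded arc $\tau\subset\Sigma\setminus\bz$ such that, after the finger move on $\ba$ along $\tau$, the image of each $D(u_j)$ has a decomposition of the same type as $u_j$. Moreover, for each $z\in\bz$ and each sign, the number of pieces of that sign containing $z$ equals the number of intersections of that sign between $u_j$ and $V_z$.
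\end{thm}

In particular, a disk that avoids the base points is decomposed into pieces that avoid them. We first derive the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{one}]
Shadows are closed under composition and negation. Choose one shadow in each set $\cD(\bx,\by)$ that contains one. For each $\by$, choose finitely many generators of the group of shadows in $\cD(\by,\by)$. Every shadow is a composition of these finitely many shadows and their negatives. Apply Theorem~\ref{main} to generic disks representing them. Since taking images respects composition, the image of every shadow has a decomposition. If $g\ge2$, every domain is a shadow by Lemma~\ref{sphere}. The last assertion follows from Lemma~\ref{converse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
Part (1) is Lemma~\ref{converse}. For (2), add disks realizing $\rho$ to the finite list in the previous proof.

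Theorem~\ref{main} and the additivity of $\iota$ recover the known formula $p-q=\iota(D)$ for a disk of type $(p,q)$ with shadow $D$. Thus $\rho(D)\ge|\iota(D)|$, with equality exactly when some such disk has $p=0$ or $q=0$.

For (3) we may assume $g\ge2$, as otherwise there are no rectangles. Fix a domain $D$ in each nonempty $\cD(\bx,\by)$; the others are the $D+k[\Sigma]$. By Lemma~\ref{sphere} there is $k_0$ such that $D+k_0[\Sigma]$ has a disk with $q=0$ and $D-k_0[\Sigma]$ has a disk with $p=0$. Apply Theorem~\ref{main} to disks realizing $\rho(D+k[\Sigma])$ for $|k|\le k_0$, and to disks of type $(\nu,0)$ for $[\Sigma]\in\cD(\by,\by)$. For $|k|>k_0$, compose the decomposition of $D\pm k_0[\Sigma]$ with copies of that of $\pm[\Sigma]$. All rectangles then have the same sign, so their number is $|\iota|$, which is the least possible.

For (4), a holomorphic disk meets $\Delta$ in finitely many points, because its boundary misses $\Delta$. Near each of them, translate it by a small generic vector in a holomorphic chart, and cut off the translation away from $\Delta$. The resulting disk has only positive transverse intersections, so $\rho(D)=\iota(D)$. A decomposition with $p+q=\rho(D)=p-q$ has $q=0$.
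\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Every domain is a shadow, by Lemma~\ref{sphere} if $g\ge2$, and because $\Sym^1(\Sigma)=S^2$ otherwise. By Theorem~\ref{one}, its image under one finger move has a decomposition. The signed numbers of bigons and rectangles in it are $2e(D)$ and $\iota(D)$. Additivity gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\leavevmode

\smallskip
{\bf Step 0. Reduction to guides.}
By Claim~\ref{realize} below, it is enough to find pairwise disjoint guides for the disks. We find them one at a time. Let $\Gamma$ be the union of the guides already found, smoothed and in general position. Let $u$ be the next disk, going from $\bx$ to $\by$, with boundary $ab^{-1}$.

Number the coordinates so that $x_i,y_i\in\alpha_i$. In the seam of $y_i$ choose a short oriented arc $U_i$ disjoint from $\Gamma$, and two interior points $y_i^*<w_i$ of it. Let $U_i'$ be the part of $U_i$ from $w_i$ on. We write $U$, $U'$, $\by^*$, $\bw$ for the unions over $i$.

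\smallskip
{\bf Step 1. Sliding the ends.}
A \emph{state} is a smooth embedded system whose $i$-th arc starts transversally on $\alpha_i$, and whose arcs end transversally on $g$ distinct $\bb$-curves. Let $P_1$ be a state consisting of small semicircles with diameters in the seams of $\bx$. Move its endpoints in four stages:
\begin{itemize}
\item slide each terminal point along $\bb$ just out of its seam, away from the initial point;
\item slide the initial points along $\ba$ to points just outside the seams of $\by$, on the side of $\by^*$;
\item slide the terminal points along $\bb$ to $\bw$;
\item slide the initial points into the seams, stopping at $\by^*$.
\end{itemize}
Do this so that the initial points describe a path homotopic to $a$, and the terminal points a path homotopic to $b$. No two endpoints ever meet. By isotopy extension we obtain an isotopy of states from $P_1$ to a state $A$ going from $\by^*$ to $\bw$. As a path in $\Conf(\Sigma\setminus\bz)$, it is homotopic to $a^{-1}b$, up to short paths along the seams.

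\smallskip
{\bf Step 2. Factoring the braid.}
Let $\sigma$ be a zipper along $U$ from $\by^*$ to $\bw$, leaving on the same side as $A$. We will specify it in Step 3. After an isotopy of $A$ we may assume that $A$ and $\sigma$ have common initial segments. Omitting these, $\sigma^{-1}A$ is a loop in
\[
M=\Conf\bigl(\Sigma\setminus(\bz\cup\by^*)\bigr).
\]
Its class does not depend on the choice of $\sigma$, since any two choices are isotopic through graphs over $U$ leaving on the same side. We call the points of $\bz\cup\by^*$ \emph{punctures}.

In $\Conf(\Sigma\setminus\bz)$ this loop is freely homotopic to $ba^{-1}$. It therefore bounds a disk having the same intersections with $\Delta$ and the $V_z$ as $u$, with opposite signs. Make this disk generic with respect to the divisors $V_{y_i^*}$ as well. Then
\[
\sigma^{-1}A=\lambda_1\cdots\lambda_k\quad\text{in }\pi_1(M,\bw),
\]
where the $\lambda_j$ are conjugates of meridians, one for each intersection point.

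Each conjugating path extends to an isotopy of $\Sigma$ fixing the punctures. Hence $\lambda_j$ is supported in a disk $K_j\subset\Sigma$ and has one of two forms. Either $K_j$ contains two points of $\bw$ and no puncture, and $\lambda_j$ is a half twist. Or $K_j$ contains one point of $\bw$ and one puncture, and $\lambda_j$ is a full turn of the point around the puncture. After an isotopy, $K_j$ contains $U_i'$ in its interior if it contains $w_i$, and misses $U_i'$ otherwise.

Divide each $U_i'$ into $k+2$ consecutive subarcs. We define a block $\Lambda_j$ from the initial points of the $j$-th subarcs to their terminal points. In the first case, join the two $j$-th subarcs in $K_j$ by a band in $K_j$ that does not otherwise meet $U'$. Its two free sides give a rectangle step. In the second case, take a bigon in $K_j$ that contains the puncture and meets $U'$ exactly in the $j$-th subarc. Its free side gives a bigon step. In both cases, attaching the disk on the left or on the right of $U'$ gives the two possible signs, and we choose the sign of the meridian. The other markers advance by thin bigon steps.

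Closed up along $U'$, the block $\Lambda_j$ represents $\lambda_j$: the moving points go half way or all the way around the boundary of the disk of the step. Add a last block $\Lambda_{k+1}$ of thin bigon steps along the $(k+1)$-st subarcs.

\smallskip
{\bf Step 3. A state with a $\bb$-chain.}
Put the $\Lambda_j$ in general position, and then choose $\sigma$ by Lemma~\ref{zipper}. The frames of the steps of $\Lambda_j$ lie in the $j$-th subarcs, which later blocks meet only at the initial points of $\Lambda_{j+1}$. So all steps of the draft $\sigma\Lambda_1\cdots\Lambda_{k+1}$ over the empty set are safe. Lemma~\ref{embed}, followed by smoothing, gives a state $B$ with a $\bb$-chain whose frames lie in $U$.

Slide the terminal points of $A$ along $U'$ to those of $B$. Now $A$ and $B$ have common initial segments, and beyond these they are homotopic in $M$ relative to their endpoints. It follows that they are isotopic. Indeed, consider the space of smooth embedded systems with the same initial points and initial directions as $A$. By isotopy extension, taking terminal points is a fibration of this space over $M$. The growing initial subarcs of $A$ and of $B$ give two paths in it that start at the same system and have homotopic projections. Hence $A$ and $B$ lie in one path component of a fiber.

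During this isotopy the terminal tangent vectors may turn. Compensating by rotations in small disks about the terminal points, we obtain an isotopy of states from $A$ to a state that differs from $B$ by small spirals at its ends. We replace $B$ by this state. It still has a $\bb$-chain with frames in $U$. To see this, note that each arc of $\Lambda_{k+1}$, with its spiral, lies in a small disk that $\bb$ meets in a single arc. Its consecutive intersections with that arc cut it into bigon steps containing no base points.

Reversing a system reverses the signs of its steps. So $B^{-1}$ has a $\bb$-chain with frames in $U$, and with exactly the rectangle steps and the steps containing base points that a guide for $u$ requires. Also, $B$ is joined to $P_1$ by an isotopy of states whose ends follow $a$ and $b$. Perturb $B$ into general position with respect to the curves and $\Gamma$.

\smallskip
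{\bf Step 4. Cutting the isotopy into strips.}
Call two states \emph{adjacent} if they are opposite sides of $g$ disjoint embedded quadrilaterals in $\Sigma\setminus\bz$, with convex corners, each having one remaining side on $\ba$ and the other on $\bb$. We call these quadrilaterals \emph{strips}, and the remaining sides their \emph{$\ba$-ends} and \emph{$\bb$-ends}.

A close parallel copy of a state is adjacent to every state sufficiently $C^1$-near the given one. By compactness, the isotopy of Step 3 thus gives states
\[
P_1,\ P_2,\ \dots,\ P_m,\ B
\]
in which consecutive terms are adjacent. The ends of the strips form paths homotopic to $a$ and $b$. We take $P_m$ so close to $B$ that the ends of the last strips lie in $U$. Adjacency is an open condition, so we may assume that these states and $\Gamma$ are in general position with respect to the curves and to one another. In particular, none of them passes through an endpoint of another.

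\smallskip
{\bf Step 5. Constructing the guide.}
We construct a draft over $\Gamma$ with blocks
\[
P_0,\ \sigma_0,\ Q_0^{-1},\ \omega_0,\quad
P_1,\ \sigma_1,\ Q_1^{-1},\ \omega_1,\quad\dots,\quad
P_m,\ \sigma_m,\ Q_m^{-1}.
\]
It travels back and forth along the strips. The blocks not yet defined are chosen from right to left. Each is put in general position and avoids the endpoints of the states, except at its prescribed ends.

Let $Q_m=B$. Let $\sigma_m$ be a zipper along the $\bb$-ends of the last strips, and let $I_m$ be the union of their $\ba$-ends.

Suppose that the blocks from $P_{j+1}$ on have been chosen. If $j=0$, first let $P_0$ consist of much smaller semicircles inside those of $P_1$, adjacent to $P_1$, whose half-disks miss all blocks chosen so far, including $\Gamma$. For any $j$, let $Q_j$ be a state running almost diagonally through the strips between $P_j$ and $P_{j+1}$. It starts on the $\ba$-ends close to $P_j$ and finishes on the $\bb$-ends close to $P_{j+1}$.

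Let $I_j\subset\ba$ be the short arcs between the initial points of $P_j$ and $Q_j$. Let $J_j\subset\bb$ be the short arcs between the terminal points of $Q_j$ and $P_{j+1}$. We take them so short that:
\begin{itemize}
\item $I_j$ misses all blocks from $P_{j+1}$ on;
\item $J_j$ meets the blocks after $P_{j+1}$ only at the initial points of $\sigma_{j+1}$.
\end{itemize}
By Lemma~\ref{zipper}, choose a zipper $\omega_j$ along the rest of the $\ba$-ends, from $Q_j$ to $P_{j+1}$. Then choose a zipper $\sigma_j$ along the rest of the $\bb$-ends, from $P_j$ to $Q_j$.

If the zippers are thin, $P_j\sigma_jQ_j^{-1}$ and $I_j$ bound $g$ disjoint bigons missing $\bz$. So do $Q_j^{-1}\omega_jP_{j+1}$ and $J_j$. This gives two chains on the draft.
\begin{itemize}
\item The $\ba$-chain alternates between the bigons on $I_j$ and the steps of $\omega_j$.
\item The $\bb$-chain begins with the half-disks of $P_0$, alternates between the steps of $\sigma_j$ and the bigons on $J_j$, and ends with the chain of $B^{-1}$.
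\end{itemize}
Their traces are homotopic to $a$ and $b$. All rectangle steps, and all steps containing base points, belong to the chain of $B^{-1}$.

We check that all steps are safe. The zipper steps are safe by Lemma~\ref{zipper}, and $P_0$ has no double points. The steps of $B^{-1}$ and the bigons on $I_m$ have their frames in $U$. The relevant futures lie in $\Gamma$, which misses $U$.

Now consider a bigon on $I_j$ with $j<m$. Its frame lies in $I_j$. The blocks $P_j,\sigma_j,Q_j^{-1}$ have no double points with one another. So a relevant future lies in the blocks from $\omega_j$ on, and does not contain the initial points of $\omega_j$. It therefore misses $I_j$. The same argument applies to the bigons on $J_j$, with $\sigma_{j+1}$ in place of $\omega_j$.

Lemma~\ref{embed} now turns the draft into a guide for $u$ disjoint from $\Gamma$. It remains only to prove the following claim.
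\end{proof}

\begin{cl}\label{realize}
If $u_1,\dots,u_n$ have pairwise disjoint guides, then the conclusion of Theorem~\ref{main} holds.
\end{cl}

\begin{proof}
Smooth the guides. We may assume that each of their arcs moves downward at both of its endpoints, in the coordinates of Subsection~\ref{guides}. If it does not, prolong it by a small semicircle with diameter in the seam, which adds a bigon step to both chains.

The complement of finitely many disjoint arcs and points in $\Sigma$ is connected. So we can join all arcs of all guides, head to tail, into one smooth embedded arc in general position that misses $\bz$. Let $\tau$ follow this arc and then return along a close parallel copy. Because of this doubling, the passages of $\tau$ through any seam alternate between downward and upward.

Open the seams by taking $\eta>0$ small. The chains persist. The arc $\tau$ passes through each wedge in short segments from one side to the other, and a downward passage meets $\ba$ immediately before $\bb$. Perform the finger move along $\tau$ with $N$ thin, and use the notation of Subsection~\ref{finger}.

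Fix one disk $u$ and its guide. Let $s_i<t_i$ be the two ends of the passage at which the $i$-th arc of the guide starts, and $s_i'<t_i'$ those of the passage at which it finishes. We join by pieces the generators
\[
\bx,\qquad \{v^+(s_i,t_i)\},\qquad \{v^+(s_i,t_i')\},\qquad \{v^+(s_i',t_i')\},\qquad \by .
\]

\emph{From the second generator to the third.} Over $[t_i,t_i']$, the upper half of the graph $\xi=s_i+\kappa(r)$ is an arc of $\phi(\ba)$ that is $C^1$-close to the $i$-th arc of the guide. To a marker at $t$ on that arc assign the point $v^+(s_i,t)$. Every $\bb$-step then becomes a piece of the same shape and sign, containing the same base points. It contains no other coordinates, because the resting markers lie outside the disk of the step.

\emph{From the third generator to the fourth.} Use the picture in which $\ba$ is unmoved. Over $[s_i,s_i']$, the upper half of the graph $\xi=t_i'-\kappa(r)$ is $C^1$-close to the same arc of the guide. To a marker at $s$ assign the point $v^+(s,t_i')$. Every $\ba$-step becomes a bigon or a negative bigon containing no base points.

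\emph{The two ends.} Call $v^\pm(s,t)$ \emph{short} if $s<t$ are the ends of a downward passage through a wedge. List the vertex of a wedge and its short points in their order along $\bb$. We show that consecutive points of the list are the corners of an embedded disk with convex corners, with one side on $\phi(\ba)$ and one on $\bb$.

For the two points $v^\pm(s,t)$ of one passage, the disk is the tip $F(s)\cap\{\xi\ge t\}$. Otherwise, take the part of the wedge between two successive downward passages, or between the vertex and the first one. Remove from it the sets $F(s)$ of those passages. This part contains at most one upward passage. If there is one, leaving the wedge at the segment $s_0$, attach $F(s_0)$ along that segment. The result is embedded. Indeed, $F(s_0)$ can return to this part of the wedge only at a bounding downward passage $s$ with $s>s_0$, and there it runs inside the removed set $F(s)$.

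A short point $v^\pm(s,t)$ lies in a set $F(s_0)$ only if $s\le s_0\le t$, that is, only if $s_0=s$. So the disks just described contain neither the vertices nor the short points of other wedges. They contain no base points either. Moving one coordinate at a time, we join $\bx$ to the second generator, and the fourth generator to $\by$, by bigons and negative bigons.

\smallskip
Let $D'$ be the composition of all these pieces. Apart from motion within $N$ and along the sides of the wedges, its boundary consists of the traces of the two chains. Hence $\partial D'=\phi(a)-b$. Its coefficient at $z\in\bz$ is the signed number of $\bb$-steps containing $z$, which is $u\cdot V_z$. Thus $D'$ is the image of $D(u)$. Its rectangles, and its pieces containing base points, are exactly those coming from the $\bb$-chain of the guide, so their numbers and signs are as stated.
\end{proof}

\end{document}
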